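\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{}{}{\bfseries}{.--}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\derf}{\operatorname{Der}(\log f)}
\newcommand{\derY}{\mathcal D\mathrm{er}(\log Y)}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{An elementary proof of the structure theorem\\
for logarithmic differential operators\\ along a free divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

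\begin{document}
\maketitle

\section*{Introduction}

We give a short proof of the structure theorem of Calder\'on-Moreno
\cite[Theorem 2.1.4]{CM}: along a free divisor $Y$, every logarithmic
differential operator is locally, in exactly one way, a linear combination
with holomorphic coefficients of the ordered monomials in a basis of
logarithmic derivations. The proof is a single induction on the order of the
operator $P$. We apply the induction hypothesis to the commutators
$[P,x_1],\dots,[P,x_n]$ with the coordinates, and observe that the $n$
coefficients with which a monomial of top degree appears in them are the
components of a logarithmic derivation. Euler's identity then completes the
step.

We know of three earlier proofs. The original one \cite[\S 2.1]{CM} attaches
to $P$ a chain of symbols linked by Poisson brackets with an equation $f$ of
$Y$. It decomposes the whole chain by means of Saito's determinant criterion
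and a computation with an adjugate matrix. From that proof we keep the
division of $[P,f]$ by $f$ and the use of Euler's identity.
Su\'arez-\'Alvarez \cite{SA} treats free hyperplane arrangements by extending
Saito's criterion to determinants of iterated commutators with the
coordinates. The simplest of the three proofs is that of Schulze
\cite[\S 2]{Sch}. It starts from the theorem for a smooth hypersurface, shows
that the sheaf of rings generated by the functions and the logarithmic
derivations is a locally free module, and concludes by extending holomorphic
functions across the singular locus of $Y$, which has codimension at least two.

The argument below dispenses with the smooth case, the extension theorem, the
preliminary study of the ring generated by the derivations, and Saito's
criterion. It takes place in one stalk and uses only Leibniz's rule, Euler's
identity and linear algebra. For this reason it also applies to non-reduced
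equations, and over any ring of coefficients containing $\mathbb Q$. A
related result, with no divisor, is due to Narv\'aez-Macarro \cite{Nar}, who
extends work of Becker: in characteristic zero, if the derivations of an
algebra form a projective module of finite rank, their symmetric algebra is
the graded ring of differential operators. There too a symbol is studied
through its commutators with functions.

The paper is arranged as follows. The first section fixes the notation and
proves two known elementary lemmas. The second contains the proof of the
structure theorem. In the third, which claims no novelty, we recall how the
formula of \cite{CM} for the logarithmic de Rham complex follows from it.

\section{Notations and Preliminaries}

Throughout, $Y$ is a hypersurface in an $n$-dimensional complex manifold $X$.
We fix a point of $X$ and coordinates $x_1,\dots,x_n$ centered there, and put
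$\partial_i=\partial/\partial x_i$. The stalks at this point of $\OO_X$, of
the sheaf $\D_X$ of differential operators and of the ideal $\mathcal I$ of
$Y$ are written $\OO$, $\D$ and $I=(f)$.

Let $F^d\D$ be the module of operators of order at most $d$. The symbol map
\[
\sigma_d:F^d\D\longrightarrow\OO[\xi_1,\dots,\xi_n],\qquad
\sum_{|\beta|\le d}p_\beta\partial^\beta\longmapsto
\sum_{|\beta|=d}p_\beta\xi^\beta,
\]
has kernel $F^{d-1}\D$, and $\sigma_{d+e}(PQ)=\sigma_d(P)\sigma_e(Q)$ for
$P\in F^d\D$ and $Q\in F^e\D$. If $P\in F^d\D$ and $g\in\OO$, Leibniz's rule
gives $[P,g]\in F^{d-1}\D$ and
\begin{equation}\label{leibniz}
\sigma_{d-1}([P,g])=\sum_{i=1}^n\pd{g}{x_i}\,\pd{\sigma_d(P)}{\xi_i}.
\end{equation}

\subsection{Logarithmic derivations. Free divisors}

Following K.~Saito \cite{Sai}, a derivation $\theta$ of $\OO$ is
\emph{logarithmic} when $\theta(f)\in(f)$. These derivations form an
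$\OO$-module $\derf$, the stalk of a sheaf $\derY$. The germ $f$ is
\emph{free} when this module is free, and $Y$ is a \emph{free divisor} when
this happens at all points. The rank is then $n$, because $\derf$ contains
$f\partial_1,\dots,f\partial_n$.

Given a basis $\delta_1,\dots,\delta_n$ of $\derf$ and $\alpha\in\mathbb N^n$,
we write
\[
s_j=\sigma_1(\delta_j),\qquad
\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n},\qquad
s^\alpha=s_1^{\alpha_1}\cdots s_n^{\alpha_n}=\sigma_{|\alpha|}(\delta^\alpha).
\]

\begin{lemma}\label{indep}
(cf.\ \cite[\S 2]{Sch}) The monomials $s^\alpha$ are linearly independent
over $\OO$.
\end{lemma}

\begin{pf}
Let $K$ be the field of fractions of $\OO$. Each $f\xi_i$ is an $\OO$-linear
combination of the $n$ linear forms $s_1,\dots,s_n$. So these forms are a
basis of $K\xi_1\oplus\dots\oplus K\xi_n$, and they define a linear change of
variables in $K[\xi_1,\dots,\xi_n]$.
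\end{pf}

\subsection{Logarithmic operators}

\begin{definition}
The sheaf of \emph{logarithmic differential operators} is the term of index
$0$ of the $\V$-filtration along $Y$:
\[
\V_X=\V_0^Y(\D_X)=\{P\in\D_X \mid P(\mathcal I^j)\subset\mathcal I^j
\text{ for all } j\ge0\}.
\]
We write $\V$ for its stalk, and $F^d\V=\V\cap F^d\D$.
\end{definition}

Clearly $\V$ is a subring of $\D$ which contains $\OO$ and $\derf$.

\begin{lemma}\label{divide}
(cf.\ \cite[\S 2.1]{CM}) If $P\in F^d\V$, then $[P,f]=fP'$ for some
$P'\in F^{d-1}\V$.
\end{lemma}

\begin{pf}
The operator $Q=Pf-fP=\sum_{|\beta|<d}q_\beta\partial^\beta$ sends $I^j$ into
$I^{j+1}$ for all $j\ge0$. In particular $Q(x^\beta)\in I$. As $Q(x^\beta)$ is
$\beta!\,q_\beta$ plus an $\OO$-linear combination of the $q_\gamma$ with
$|\gamma|<|\beta|$, we obtain successively that every $q_\beta$ lies in $I$.
So $Q=fP'$ with $P'\in F^{d-1}\D$, and cancelling $f$ gives
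$P'(I^j)\subset I^j$.
\end{pf}

\section{Logarithmic operators along a free divisor}

\subsection{The Structure Theorem}

\begin{theorem}\label{main}
Suppose that $\derf$ is free, with basis $\delta_1,\dots,\delta_n$. Then every
$P\in\V$ has a unique expression as a finite sum
\[
P=\sum_\alpha c_\alpha\,\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n},
\qquad c_\alpha\in\OO,
\]
and if $P\in F^d\V$, only indices with $|\alpha|\le d$ occur. In particular,
$\V$ is the subring of $\D$ generated by $\OO$ and $\derf$.
\end{theorem}

\begin{pf}
\emph{Uniqueness.} Given a non-trivial relation
$\sum c_\alpha\delta^\alpha=0$, let $m$ be the largest $|\alpha|$ with
$c_\alpha\ne0$. Applying $\sigma_m$, we contradict Lemma \ref{indep}.

\emph{Existence.} We use induction on $d$, starting from $F^0\V=\OO$. Let
$d\ge1$, $P\in F^d\V$ and $R=\sigma_d(P)$. The commutators $[P,x_i]$ belong to
$F^{d-1}\V$, since $\V$ is a ring containing $\OO$. So does the operator
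$P'=f^{-1}[P,f]$ of Lemma \ref{divide}. We expand these $n+1$ operators by the
induction hypothesis and apply $\sigma_{d-1}$. By (\ref{leibniz}), this gives
$a_{i\alpha},b_\alpha\in\OO$ such that
\[
\pd{R}{\xi_i}=\sum_{|\alpha|=d-1}a_{i\alpha}s^\alpha\quad(1\le i\le n),
\qquad\quad
\sum_{i=1}^n\pd{f}{x_i}\,\pd{R}{\xi_i}=f\sum_{|\alpha|=d-1}b_\alpha s^\alpha .
\]
Substitute the first equalities in the last one and compare the coefficients
of $s^\alpha$, as Lemma \ref{indep} allows:
\[
\sum_{i=1}^n a_{i\alpha}\pd{f}{x_i}=f\,b_\alpha .
\]
Thus each derivation $\theta_\alpha=\sum_i a_{i\alpha}\partial_i$ is
logarithmic, and so $\sigma_1(\theta_\alpha)\in\OO s_1+\dots+\OO s_n$.
By Euler's identity,
\[
R=\frac1d\sum_{i=1}^n\xi_i\pd{R}{\xi_i}
 =\frac1d\sum_{|\alpha|=d-1}\sigma_1(\theta_\alpha)\,s^\alpha
 =\sum_{|\beta|=d}c_\beta s^\beta
\]
for some $c_\beta\in\OO$. Hence $P-\sum_{|\beta|=d}c_\beta\delta^\beta$ lies
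in $F^{d-1}\V$, and the induction hypothesis applies to it.
\end{pf}

\begin{remark}
We have not used that $f$ is reduced, nor any analytic property of $\OO$. Let
$k$ be any commutative $\mathbb Q$-algebra, let $\OO$ be $k[x_1,\dots,x_n]$ or
$k[[x_1,\dots,x_n]]$, and let $\D=\bigoplus_\beta\OO\partial^\beta$. The
theorem holds for every non-zero-divisor $f\in\OO$ whose logarithmic
$k$-derivations have a basis $\delta_1,\dots,\delta_n$. The only change in the
proof is to take $K=\OO[1/f]$ in Lemma \ref{indep}. This includes the free
arrangements of \cite{SA}.
\end{remark}

\begin{corollary}\label{graded}
(\cite[Corollary 2.1.6]{CM}) For a free divisor $Y$, the symbol map on $\derY$
induces an isomorphism of graded $\OO_X$-algebras
\[
\operatorname{Sym}_{\OO_X}\bigl(\derY\bigr)\xrightarrow{\ \sim\ }
\operatorname{Gr}_F(\V_X).
\]
\end{corollary}

\begin{pf}
At each point, the monomial basis of the symmetric algebra is sent to the
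family $(s^\alpha)$, which is a basis of $\operatorname{Gr}_F(\V)$ by Theorem
\ref{main}.
\end{pf}

\section{Application to the logarithmic de Rham complex}

From now on $Y$ is free. The argument of this section is the standard one for
Lie algebroids (cf.\ \cite{Rin} and \cite[\S 3]{CM}).

\subsection{The Spencer resolution and the de Rham formula}

For a free divisor, the sheaf $\Omega^p_X(\log Y)$ of logarithmic $p$-forms is
the $\OO_X$-dual of $\bigwedge^p\derY$ \cite{Sai}. Let
$\omega_1,\dots,\omega_n$ be the basis dual to a local basis
$\delta_1,\dots,\delta_n$ of $\derY$. The logarithmic de Rham complex
$\Omega_X^\bullet(\log Y)(\M)$ of a left $\V_X$-module $\M$ has terms
$\Omega^p_X(\log Y)\otimes_{\OO_X}\M$ and differential
\[
\nabla(\omega\otimes m)=d\omega\otimes m+
\sum_{k=1}^n(\omega_k\wedge\omega)\otimes\delta_k m .
\]

\begin{corollary}
(\cite[Corollary 3.2.2]{CM}) In the derived category, canonically,
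\[
\Omega_X^\bullet(\log Y)(\M)\cong
\mathbf R\mathcal H\mathrm{om}_{\V_X}(\OO_X,\M).
\]
\end{corollary}

\begin{pf}
The ordinary Spencer complex has terms
$\D_X\otimes_{\OO_X}\bigwedge^p\mathcal D\mathrm{er}_{\mathbb C}(\OO_X)$,
augmentation $P\mapsto P(1)$ onto $\OO_X$, and differential
\begin{align*}
\varepsilon(P\otimes\theta_0\wedge\dots\wedge\theta_p)
={}&\sum_i(-1)^iP\theta_i\otimes\Theta_i\\
&+\sum_{i<j}(-1)^{i+j}P\otimes[\theta_i,\theta_j]\wedge\Theta_{ij},
\end{align*}
where $\Theta_i$ and $\Theta_{ij}$ are obtained from
$\Theta=\theta_0\wedge\dots\wedge\theta_p$ by omitting the indicated factors.
The sheaves $\Sp^{-p}=\V_X\otimes_{\OO_X}\bigwedge^p\derY$ embed in these
terms, because they coincide with them outside $Y$ and have no non-zero
section supported in $Y$. They form a subcomplex, since $\derY$ is closed
under brackets.

Filter $\Sp^{-p}$ by the subsheaves $F^{k-p}\V_X\otimes\bigwedge^p\derY$, and
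place $\OO_X$ in filtration degree $0$. By Corollary \ref{graded}, the graded
complex of $\Sp^\bullet\to\OO_X$ is locally the augmented Koszul complex of
the variables of the polynomial ring $\OO_X[s_1,\dots,s_n]$, which is exact.
The filtration is exhaustive and vanishes for $k<0$. So $\Sp^\bullet$ is a
resolution of $\OO_X$ by locally free $\V_X$-modules of finite rank.

Finally,
$\mathcal H\mathrm{om}_{\V_X}(\Sp^{-p},\M)=\Omega^p_X(\log Y)\otimes_{\OO_X}\M$.
By Leibniz's rule and Cartan's formula for $d\omega$, the value of
$(\omega\otimes m)\circ\varepsilon$ at $1\otimes\Theta$ is
\[
d\omega(\Theta)\,m+\sum_i(-1)^i\omega(\Theta_i)\,\theta_i m .
\]
As $\theta_i=\sum_k\omega_k(\theta_i)\delta_k$, this is the value of
$\nabla(\omega\otimes m)$ at $\Theta$. So the two differentials agree.
\end{pf}

\end{document}
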